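# Finite Numerators for Planar Massless Integrals at Any Loop Order

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the ideal of infrared-finite numerators for every planar Feynman graph with massless propagators in the Euclidean region, at any loop order and multiplicity. The ideal is cut out by explicit linear conditions on single jets and soft blocks. For an infinite class of graphs, including ladders with polygonal ends, we solve these conditions and give generators, the Hilbert series, and the evanescent subideal. The $L$-loop penta-ladder has $3$, $3L+4$ and $L(L+2)$ generators of ranks two, three and four. The case $L=2$ is the massless pentabox.

## I. Introduction

A basis of Feynman integrals with few divergent elements can expose the infrared (IR) structure of an amplitude, and finite integrals are easier to evaluate. One way to build them is to choose numerators that cancel the IR singularities. Such numerators form an ideal.

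Gambuti, Kosower, Novichkov and Tancredi (GKNT) [1] gave an algorithm for this ideal, based on power counting near every pinch surface. They treated examples through four loops and made an all-loop conjecture for ladders. Figueiredo, Kosower and Novichkov [2] found the ideal of the massless pentabox by checking its 38 pinch surfaces and intersecting five collinear ideals by computer. Ref. [3] developed a parameter-space algorithm. Corradini, Vergu and Zhang [4] used residues to treat further examples, including a nonplanar five-point graph. They observed, as a heuristic, that it suffices to cancel a minimal set of pinches. All these works compute the ideal one graph at a time.

In this article, we give a necessary and sufficient criterion for all planar graphs with massless propagators, including those with power divergences. It proves a planar form of the observation in Ref. [4]. It also proves that the GKNT algorithm always yields convergent planar integrals. We then solve the criterion in closed form for a class of graphs with any number of loops and legs. This extends the classification of Ref. [2]. It also determines the ladder ideal at every loop order, which settles the question behind the GKNT conjecture.

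We use several earlier ideas. Adapted variables and the intersection of collinear ideals come from Ref. [2]; see also Ref. [5] for finiteness as vanishing in collinear regions. Estimating parametric integrals by Newton polytopes is standard [6]. Our Lemma 2 is a planar counterpart of the facet description stated for scalar integrals by Arkani-Hamed, Hillman and Mizera [7], and is related to the classification of regions in Ref. [8]. We prove it directly, adapting the idea of weight splitting for matroids [9].

In the next section, we fix notation. In Sect. III, we state the main results. In Sect. IV, we prove the criterion, and in Sect. V, we construct and count generators. We conclude in Sect. VI. Two appendices contain the combinatorial lemma and the comparison with power counting.

## II. Setup and Notation

Let $G$ be a planar one-particle-irreducible graph with $L$ loops and massless propagators. Its external momenta $k_1,\dots,k_n$ are massless or massive, and are attached in cyclic order to the outer face. We take $n\ge3$, with at least one massive leg if $n=3$.

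We use dual coordinates, $k_a=x_{a+1}-x_a$. The dual graph has external nodes $x_a$, an internal node $y_i$ for each loop, and an edge for each line $e$ of $G$. The momentum $q_e$ is the difference of the two ends of that edge. No edge joins two external nodes. A raised propagator is a set of parallel edges.

We work at a generic point of the Euclidean region, with a mostly-plus metric. Thus $x_{ab}^2=(x_a-x_b)^2>0$ for $a\ne b$, unless $x_a$ and $x_b$ are the ends of a massless leg.

The external momenta span a space $V$ of dimension $d\le4$, on which the metric is nondegenerate. Write $y_i=\bar y_i+\hat y_i$, with $\bar y_i\in V$ and $\hat y_i\perp V$. Numerators belong to the polynomial ring
$$R=\mathbb C[\bar y_i,\nu_{ij}],\qquad \nu_{ij}=\hat y_i\cdot\hat y_j .$$
The *rank* is the total degree in the $y_i$. For integer $D\ge d+L$, $R$ is the ring of polynomials in $D$-dimensional loop momenta that are invariant under orthogonal transformations fixing $V$ [10].

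Up to normalization, the integral in $D=4-2\epsilon$ dimensions is
$$
I[N]=\int\prod_i d^Dy_i\,\frac{N}{\prod_e q_e^2}
=\int_0^\infty\prod_e d\alpha_e\;\mathcal U^{-D/2}e^{-\mathcal F/\mathcal U}\,\langle N\rangle . \tag{2.1}
$$
Here $\langle N\rangle$ is the normalized Gaussian average with weight $e^{-Q}$, where $Q=\sum_e\alpha_eq_e^2$. The stationary value of $Q$ is $\mathcal F/\mathcal U$. By Wick's theorem, $\mathcal U^r\langle N\rangle$ is a polynomial in $\alpha$ and $D$ when $N$ has rank $r$.

A *basis* is a set $T$ of $L$ lines whose momenta are independent loop momenta. Equivalently, it is a forest joining each internal node to exactly one external node. With $\alpha^S=\prod_{e\in S}\alpha_e$,
$$
\mathcal U=\sum_T\alpha^T,\qquad \mathcal F=\sum_S x_{ab}^2\,\alpha^S . \tag{2.2}
$$
The second sum runs over sets $S$ that consist of a basis and one more line, and contain a path between two external nodes $x_a,x_b$. We assume $\mathcal F\not\equiv0$.

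We call $N$ *IR-convergent* if the coefficient $f$ of each power of $D$ in $\langle N\rangle$ satisfies
$$
\int_{\alpha_e\ge1}\prod_e d\alpha_e\;\mathcal U^{-2}e^{-\mathcal F/\mathcal U}\,|f|<\infty . \tag{2.3}
$$
The lower limit is an ultraviolet (UV) cutoff. Treating the powers of $D$ separately, as in Ref. [3], excludes $\epsilon/\epsilon$ cancellations. We call $N$ *IR-finite* if $PN$ is IR-convergent for every $P\in R$. The IR-finite numerators form an ideal $\mathcal J$, which is the largest ideal of IR-convergent numerators.

An *elementary region* is a subgraph $\gamma$ of the dual graph of one of two kinds:

- A *soft block* is a single edge or a two-connected subgraph, with at most one external node.
- A *jet* contains the ends $x_a,x_{a+1}$ of a massless leg and no other external node, and becomes two-connected when these two nodes are identified.

Two parallel edges count as two-connected. Let $L_\gamma$ be the number of independent loop momenta among the $|\gamma|$ lines of $\gamma$. The degree of divergence is
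$$\delta_\gamma=|\gamma|-2L_\gamma .$$

Choose a basis whose momenta $(u,v)$ include $L_\gamma$ momenta $u_j$ of lines in $\gamma$. For $e\in\gamma$ we have $q_e=\sum_jc_{ej}u_j+\sigma_ek_a$, with $\sigma_e=0$ in a soft block. For positive $\beta_e$, completing the square gives
$$
\sum_{e\in\gamma}\beta_eq_e^2=\sum_{j,l}A_{jl}\,(u_j-u_j^*)\cdot(u_l-u_l^*),\qquad A=\sum_{e\in\gamma}\beta_ec_ec_e^{\mathsf T}. \tag{2.4}
$$
There is no constant term because $k_a^2=0$. The pinch point is $u^*_j=z_j(\beta)k_a$ for a jet, and $u^*=0$ for a soft block. Finally, we define
$$\Box_\beta=\sum_{j,l}(A^{-1})_{jl}\,\partial_{u_j}\!\cdot\partial_{u_l}.$$

## III. Overview of the Finite Numerators

**Theorem 1.** *A numerator $N$ belongs to $\mathcal J$ if and only if, for every elementary region with $\delta_\gamma\ge0$ and all positive $\beta$,*
$$
\partial_u^{\kappa}\,\Box_\beta^{\,s}N\,\Big|_{u=u^*(\beta)}=0\qquad\text{whenever } |\kappa|+s\le\delta_\gamma . \tag{3.1}
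$$
*Here $\kappa$ is a multi-index, and the equations hold for all $v$ and all integer $D\ge d+L$. If $N\in\mathcal J$ also satisfies Weinberg's UV conditions [11], then the parametric integral (2.1) converges absolutely and is holomorphic near $\epsilon=0$.*

Regions with several jets, soft exchanges between jets, or nested scales therefore impose no further conditions. At any fixed rank, Eq. (3.1) is a finite linear system.

The simplest jet has two edges, joining $y_i$ to $x_a$ and $x_{a+1}$. We call it a *one-loop jet*. It has $\delta_\gamma=0$, and confines $y_i$ to the null line $\Lambda_a$ through $x_a$ and $x_{a+1}$. We call $G$ *tame* if every elementary region with $\delta_\gamma\ge0$ has $\delta_\gamma=0$ and contains a one-loop jet. We show in Sect. V that ladders with at least two legs on each end loop are tame.

A loop is *active* if it has a one-loop jet. Let $\mathcal A$ be the set of active loops. For $i\in\mathcal A$, let $X_i$ be the union of the corresponding null lines. Let $\mathfrak a_i\subset\mathbb C[\bar y_1,\dots,\bar y_L]$ be the ideal of polynomials vanishing for $\bar y_i\in X_i$. For a monomial $m$, we write $\operatorname{supp}m$ for the set of loop indices appearing in it.

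**Theorem 2.** *For a tame graph,*
$$
\mathcal J=\bigoplus_{m}\;m\prod_{i\in\mathcal A\setminus\operatorname{supp}m}\mathfrak a_i , \tag{3.2}
$$
*where $m$ runs over monomials in the $\nu_{ij}$ and an empty product is $\mathbb C[\bar y]$. This ideal equals the GKNT ideal of locally IR-finite numerators. For a general planar graph, the GKNT ideal is contained in $\mathcal J$.*

Table I lists the resulting numbers of generators for ladders.

| Massless legs on the end loops | Rank 2 | Rank 3 | Rank 4 |
|---|---|---|---|
| 2, 2 (box ladder) | 2 | $2L$ | $L^2$ |
| 3, 2 (penta-ladder) | 3 | $3L+4$ | $L(L+2)$ |
| 3, 3 | 2 | $2L+4$ | $(L+2)^2$ |
| 4, 2 | 1 | $2L+10$ | $L(L+5)$ |
| 4, 3 | 1 | $L+5$ | $(L+2)(L+5)$ |
| 4, 4 | 1 | 0 | $(L+5)^2$ |

*Table I. Generators newly arising at each rank for ladders with $L\ge2$ loops and no other legs. None is needed beyond rank four.*

At $L=2$, the second row gives the counts $3,10,8$ of Ref. [2]. The first row is the case addressed by the conjecture in Sect. VII B of Ref. [1]. We derive its generators independently, and have not compared the two lists term by term.

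## IV. Conditions for Finiteness

### A. A single region

**Lemma 1.** *Put $\alpha_e=\beta_e/\lambda$ for $e\in\gamma$, hold the other parameters fixed, and let $\lambda\to0$. Then $\mathcal F/\mathcal U$ and all averages $\langle N\rangle$ have finite limits. If $\delta_\gamma\ge0$, then $\langle PN\rangle=O(\lambda^{\delta_\gamma+1})$ for all $P\in R$ if and only if Eq. (3.1) holds at this $\beta$.*

*Proof.* Averages are polynomial in $D$, so it suffices to treat each integer $D\ge d+L$. We may then let $P$ be any polynomial in the momentum components. Indeed, averaging $P$ over the orthogonal transformations fixing $V$ does not change $\langle PN\rangle$.

Put $\xi=u-u^*$. By Eq. (2.4), $Q=\lambda^{-1}\xi^{\mathsf T}A\xi+Q'(\xi,v)$, where the quadratic part of $Q'(0,v)$ is nondegenerate. Define
$$\mathcal G[f]=e^{\lambda\Box_\beta/4}f\,\big|_{\xi=0},\qquad h=e^{Q'(0,v)-Q'(\xi,v)} .$$
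Laplace's method on a Euclidean contour gives the expansion
$$
\int du\,dv\;PN\,e^{-Q}\sim\Big(\frac{(\pi\lambda)^{L_\gamma}}{\det A}\Big)^{D/2}\int dv\;e^{-Q'(0,v)}\,\mathcal G[PNh].
$$
For $PN=1$ the last integral has a nonzero limit. This proves the first assertion.

To any fixed order in $\lambda$, $\mathcal G$ sees only finitely many Taylor coefficients in $\xi$. Moreover, $h$ is an invertible power series in $\xi$ with coefficients polynomial in $v$. As $P$ is arbitrary, we may therefore absorb $h$ into $P$.

A polynomial in $v$ that is orthogonal to all polynomials under a Gaussian weight vanishes. The condition on $N$ thus becomes $\mathcal G[PN]=O(\lambda^{\delta_\gamma+1})$ for all $v$ and all polynomials $P(\xi)$. These quantities are generated by
$$
\mathcal G[e^{J\cdot\xi}N]=e^{\lambda J^{\mathsf T}A^{-1}J/4}\sum_{p,s\ge0}\frac{\lambda^{p+s}}{2^p4^s\,p!\,s!}\,(J^{\mathsf T}A^{-1}\partial_u)^p\,\Box_\beta^sN\Big|_{u^*}.
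$$
The prefactor is invertible. At a given order in $\lambda$, the terms of the sum have different degrees in $J$. The terms with $p+s\le\delta_\gamma$ must therefore vanish separately, which is Eq. (3.1). ∎

### B. All regions

Write $\alpha_e=e^{w_e}$. For a polynomial $p(\alpha)$, let $\deg_wp$ be the largest weight of its monomials when $\alpha_e$ has weight $w_e$. This is an increasing, subadditive and positively homogeneous function of $w$. Let $1_\gamma$ be the indicator vector of $\gamma$, and put $w^\pm_e=\max(\pm w_e,0)$.

**Lemma 2.** *Suppose $\deg_w\mathcal F\le\deg_w\mathcal U$, and let $T$ be a basis of maximal weight. There are elementary regions $\gamma$, each with $|T\cap\gamma|=L_\gamma$, and numbers $\theta_\gamma>0$ such that*
$$
w^+\le\sum_\gamma\theta_\gamma1_\gamma , \tag{4.1}
$$
*with equality on the lines of $T$.*

We prove this lemma in Appendix A.

*Proof of Theorem 1.* Suppose first that Eq. (3.1) fails for some $\gamma$. By Lemma 1, some coefficient $f$ of some $\langle PN\rangle$ behaves as $c\lambda^p$, with $p\le\delta_\gamma$. Here $c$ is a nonzero rational function of $\beta$ and the other parameters. Restrict these to a small open set on which $c\neq0$, fixing one $\beta_e$.

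The measure scales as $\lambda^{-|\gamma|}d\lambda/\lambda$, while $\mathcal U^{-2}\sim\lambda^{2L_\gamma}$ and $e^{-\mathcal F/\mathcal U}$ has a positive limit. The integral (2.3) is then bounded below by a multiple of $\int_0\lambda^{p-\delta_\gamma}d\lambda/\lambda$, which diverges.

Conversely, suppose Eq. (3.1) holds. Let $f=\tilde f/\mathcal U^r\neq0$ be a coefficient of $\langle PN\rangle$, and define
$$
\phi(w)=\sum_ew_e+\deg_w\tilde f-(r+2)\deg_w\mathcal U,\qquad \psi(w)=\deg_w\mathcal F-\deg_w\mathcal U .
$$
The coefficients of $\mathcal U$ and $\mathcal F$ are positive. With respect to the measure $dw$, the integrand of Eq. (2.3) is therefore at most $C\exp(\phi-c\,e^{\psi})$, for positive constants $C$ and $c$.

Lemma 1 gives $\phi(1_\gamma)\le-1$ for every elementary region, including those with $\delta_\gamma<0$. Now take $w\ge0$ with $w\neq0$ and $\psi(w)\le0$. In Lemma 2, equality on $T$ gives $\deg_w\mathcal U=\sum\theta_\gamma L_\gamma$, and $L_\gamma=\deg_{1_\gamma}\mathcal U$. The other two terms of $\phi$ are increasing and subadditive. Hence
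$$
\phi(w)\le\sum_\gamma\theta_\gamma\,\phi(1_\gamma)<0 . \tag{4.2}
$$

Both $\phi$ and $\psi$ are continuous and homogeneous. By compactness of the unit sphere, there are $M,\eta>0$ with $\phi-M\max(\psi,0)\le-\eta|w|$ for all $w\ge0$. Since $\exp(-ce^\psi)\le C_Me^{-M\max(\psi,0)}$, the integrand decays exponentially. Thus $N\in\mathcal J$.

To remove the cutoff, take $P=1$ and allow $w$ to have negative entries. Write $w^-=\int_0^\infty1_{\sigma_t}\,dt$, where $\sigma_t=\{e:w_e<-t\}$. A basis maximal for $w$ is also maximal for each $-1_{\sigma_t}$. So Eq. (4.2) holds with the additional term $\int dt\,\phi(-1_{\sigma_t})$.

Let $L'$ loop momenta remain free when the lines outside a nonempty set $\sigma$ are held fixed, and let $N$ have degree $\rho$ in them. Scale $\alpha_e\to\lambda\alpha_e$ for $e\in\sigma$, and scale these momenta by $\lambda^{-1/2}$. Then $Q$ has a nondegenerate limit, so $\langle N\rangle=O(\lambda^{-\rho/2})$. It follows that
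$$2\phi(-1_\sigma)\le4L'+\rho-2|\sigma| ,$$
which is negative by Weinberg's conditions. The exponential bound now holds for all real $w$. It survives multiplication by $\mathcal U^\epsilon$ for small $|\epsilon|$, which proves holomorphy. ∎

### C. Logarithmic graphs

Let $\Sigma_\gamma$ be the surface on which all lines of $\gamma$ are collinear to $k_a$ (for a jet) or vanish (for a soft block).

**Corollary.** *If no $\delta_\gamma$ is positive, then $\mathcal J$ consists of the numerators that vanish on every $\Sigma_\gamma$ with $\delta_\gamma=0$.*

*Proof.* We need only show that the fractions $z_j(\beta)$ of a jet fill an open set. Write $q_e=z_ek_a$ at the pinch point. Adding an edge $x_ax_{a+1}$ makes the jet two-connected, so each of its lines lies on a path from $x_a$ to $x_{a+1}$. Sending the $\beta$'s off this path to zero shows that $z_e\not\equiv0$. Differentiating the stationarity condition $\sum_e\beta_ez_ec_e=0$ gives $\partial z/\partial\beta_e=-z_eA^{-1}c_e$. For generic $\beta$, these vectors span $\mathbb R^{L_\gamma}$. ∎

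## V. Explicit Forms for Finite Generators

### A. Tame graphs

**Lemma 3.** *A graph is tame if its dual has the following three properties:*

1. *The edges between internal nodes form a forest.*
2. *No two edges are parallel.*
3. *For each massless leg $k_a$, at most one internal node is adjacent to both $x_a$ and $x_{a+1}$.*

*Proof.* By (1), a region without external nodes is a single edge, with $\delta_\gamma=-1$. In any other region, the $L_\gamma$ internal nodes are connected among themselves, so they span a tree with $L_\gamma-1$ edges. By (2), a soft block has at most $L_\gamma$ further edges, so $\delta_\gamma\le-1$. By (2) and (3), a jet has at most $L_\gamma+1$ further edges, so $\delta_\gamma\le0$. Equality requires a node joined to both $x_a$ and $x_{a+1}$. ∎

Consider a cubic graph made of a chain or a tree of loops, with neighboring loops sharing one line. Let each end loop carry at least two legs, and allow further legs anywhere on the outer boundary. Then (1) holds. A two-line cut that separates off a loop also separates off at least two legs, which gives (2) and (3). All such graphs are tame, for any number of loops and legs.

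*Proof of Eq. (3.2).* In a tame graph, every divergent $\Sigma_\gamma$ lies in the surface of a one-loop jet. By the Corollary, $N\in\mathcal J$ exactly when $N$ vanishes for $y_i\in X_i$, for each active $i$.

This restriction sets $\nu_{ij}=0$ for all $j$, and leaves the other $\nu$'s free. The coefficient of a monomial $m$ must thus lie in $\mathfrak a_i$ for each active $i\notin\operatorname{supp}m$. The $\mathfrak a_i$ have generators in disjoint sets of variables, so their intersection is their product. ∎

The rest of Theorem 2 is proved in Appendix B.

### B. Generators

Suppose that loop $i$ has $n_i$ null lines, whose $p_i$ endpoints $x_a$ are affinely independent. This holds, for example, for up to $d$ consecutive massless legs. We introduce barycentric and transverse coordinates,
$$
\bar y_i=\sum_ab_{i,a}\,x_a+\sum_{\sigma=1}^{d+1-p_i}t_{i,\sigma}\,e_{i,\sigma},\qquad\sum_ab_{i,a}=1 , \tag{5.1}
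$$
where the vectors $e_{i,\sigma}$ complete the affine span of the endpoints. A *quadric* of loop $i$ is a product $b_{i,a}b_{i,c}$ of two distinct coordinates whose endpoints are not joined by one of its null lines.

A polynomial in $\bar y_i$ of degree at most $r\ge1$ is uniquely a form of degree $r$ in $(b_i,t_i)$. The monomials $b_{i,a}^r$, together with $b_{i,a}^jb_{i,c}^{r-j}$ for joined pairs and $0<j<r$, are linearly independent on $X_i$. There are $p_i+n_i(r-1)$ of them. No three endpoints are mutually joined, so every other monomial is divisible by a $t_{i,\sigma}$ or by a quadric.

Hence the $t_{i,\sigma}$ and the quadrics generate $\mathfrak a_i$, with no cancellation between terms of higher degree. This is the Stanley–Reisner description of a union of coordinate lines [12].

Call a monomial in the $t_{i,\sigma}$ and $\nu_{ij}$ *irredundant* if each factor carries an active index that no other factor carries. We include the monomial $1$.

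**Theorem 3.** *Let $G$ be tame, with affinely independent endpoints for each active loop. Then $\mathcal J$ is generated by*
$$
m\prod_{i\in\mathcal A\setminus\operatorname{supp}m}b_{i,a_i}b_{i,c_i}, \tag{5.2}
$$
*where $m$ is irredundant and each $b_{i,a_i}b_{i,c_i}$ is a quadric. Every element of rank $r$ is a combination of these with no term of rank above $r$. The generators of each rank are linearly independent modulo the ideal generated by those of lower rank. The largest rank is $2|\mathcal A|$.*

*Proof.* For each loop, choose a basis of polynomials in $\bar y_i$ that is compatible with the degree and, for active loops, contains a basis of those vanishing on $X_i$. Products of these with monomials in $\nu$ form a basis of $R$ compatible with the rank. By Eq. (3.2), a subset of this basis spans $\mathcal J$.

In an element of this subset, expand the factor in each required $\mathfrak a_i$ in terms of the $t_{i,\sigma}$ and quadrics. This does not raise the rank. Deleting redundant factors of $t$ and $\nu$ then shows that each term is a multiple of a generator (5.2).

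For independence, we find for each generator a point at which it alone is nonzero. Set the factors of $m$ to one, and all other $t$'s and $\nu$'s to zero. For each quadric in the generator, set its two coordinates to $1/2$. For each other active loop, set a single $b_{i,a}$ to one.

Another generator that is nonzero at this point has a monomial $m'$ dividing $m$. If $m'\ne m$, then irredundancy forces it to contain a quadric of a loop in $\operatorname{supp}m$, and that quadric vanishes. So $m'=m$, and the quadrics must also agree.

Finally, each factor in Eq. (5.2) has rank at most two and accounts for its own active loop. The generator $\prod_{i\in\mathcal A}\nu_{ii}$ attains the bound. ∎

For a ladder with legs only on its end loops, $\mathcal A=\{1,L\}$, and Theorem 3 gives Table II.

| Rank | Expressions |
|---|---|
| 2 | $\nu_{1L}$, $\;t_{1,\sigma}\,t_{L,\tau}$ |
| 3 | $t_{1,\sigma}\,g_L$, $\;g_1\,t_{L,\tau}$ |
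| 4 | $g_1\,g_L$ |

*Table II. Ladder generators. Here $g_1$ is a quadric of loop 1 or a $\nu_{1j}$ with $j\ne L$. Likewise $g_L$ is a quadric of loop $L$ or a $\nu_{Lj}$ with $j\ne1$.*

An end loop with $n_i\le d$ consecutive massless legs has $d-n_i$ transverse coordinates and $\binom{n_i}2$ quadrics. The generators are therefore counted, by rank, by
$$
s^2+\prod_{i=1,L}\Big[(d-n_i)\,s+\Big(\tbinom{n_i}{2}+L-1\Big)s^2\Big]. \tag{5.3}
$$
With $d=3$ for four legs and $d=4$ otherwise, this gives Table I.

When the endpoints are affinely dependent, Eq. (3.2) still holds. We can obtain explicit generators from
$$
\mathfrak a_i=\sum_{a<c}(\mathfrak l_a\cap\mathfrak l_c)\prod_{j\ne a,c}\mathfrak l_j , \tag{5.4}
$$
where the indices run over the null lines of loop $i$, and $\mathfrak l_a$ is the ideal of $\Lambda_a$. At most two of these lines pass through any point, so the two sides agree after localizing at each point, and hence are equal. Each two-line ideal is given by the construction above. The resulting generators need not be minimal.

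Ref. [2] noted that the pentabox and the double boxes need no generators beyond rank four. Theorem 3 traces this to their having two active loops. With three active loops the largest rank is six.

### C. Counting numerators

Let $h_i(s)$ count, by degree, the polynomials in $\bar y_i$ modulo those vanishing on $X_i$. For affinely independent endpoints, the count above gives
$$h_i(s)=1+(p_i-1)s+\frac{n_is^2}{1-s}.$$

Use the product basis in the proof of Theorem 3, and let $s_i$ record the degree in $y_i$. A basis element lies outside $\mathcal J$ exactly when some active loop is absent from its $\nu$-monomial and has a factor outside $\mathfrak a_i$. Inclusion–exclusion gives the Hilbert series for any tame graph,
$$
H=\sum_{S\subset\mathcal A}(-1)^{|S|}\prod_{i\in S}h_i(s_i)\prod_{i\notin S}\frac1{(1-s_i)^d}\prod_{\substack{i\le j\\ i,j\notin S}}\frac1{1-s_is_j}. \tag{5.5}
$$

For the pentabox, $h_1=(1+2s)/(1-s)$ and $h_2=(1+s)/(1-s)$. Equation (5.5) becomes
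$$
H=\frac{s_1s_2\,c(s_1)c(s_2)}{1-s_1s_2}+\big[c(s_1)-h_1(s_1)\big]\big[c(s_2)-h_2(s_2)\big],
$$
with $c(s)=(1-s)^{-4}(1-s^2)^{-1}=1+4s+11s^2+24s^3+46s^4+80s^5+130s^6+\cdots$.

UV finiteness restricts the degrees in $y_1$ and $y_2$ to at most five and three, and the rank to at most seven. Setting $\nu=0$ leaves the series $\prod_i[(1-s_i)^{-4}-h_i(s_i)]$, and subtracting it counts the evanescent numerators. Expanding gives the cumulative counts in Table III.

| Rank | 2 | 3 | 4 | 5 | 6 | 7 |
|---|---|---|---|---|---|---|
| IR-finite | 3 | 36 | 211 | 850 | 2727 | 7496 |
| IR- and UV-finite | 3 | 36 | 211 | 782 | 2076 | 4235 |
| Evanescent and UV-finite | 1 | 12 | 79 | 324 | 950 | 2109 |

*Table III. Pentabox counts from Eq. (5.5). Every entry agrees with the computer calculation in Table I of Ref. [2].*

### D. Evanescent numerators

The numerators that vanish for four-dimensional loop momenta form an ideal $\mathcal E$. It is generated by the minors $M$ of size $5-d$ of the matrix $(\nu_{ij})$ [10]. For $N\in\mathcal E$, the average $\langle N\rangle$ vanishes at $D=4$. By Theorem 1, a UV-finite element of $\mathcal J\cap\mathcal E$ therefore integrates to $O(\epsilon)$.

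Let $\mathcal J_{\mathcal B}$ denote the ideal (3.2) with $\mathcal A$ replaced by a subset $\mathcal B$. For a tame graph,
$$
\mathcal J\cap\mathcal E=\sum_MM\,\mathcal J_{\mathcal A\setminus\operatorname{supp}M}. \tag{5.6}
$$
To see this, grade both ideals by the degree in each $\hat y_i$. All $\nu$-monomials of one multidegree have the same support, so they multiply the same product of ideals $\mathfrak a_i$ in Eq. (3.2). The intersection in that multidegree is thus spanned by $Mm\prod_i\mathfrak a_i$, with $i$ running over $\mathcal A\setminus\operatorname{supp}(Mm)$. Summing over multidegrees gives Eq. (5.6).

## VI. Conclusions

We have characterized the IR-finite numerators of planar graphs with massless propagators, at all loop orders and multiplicities. Only single jets and soft blocks impose conditions. For tame graphs, the ideal is built from one ideal of null lines for each active loop. This gives generators, dimensions and evanescent numerators in closed form, with the pentabox as one case.

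Our convergence proof requires the Euclidean region, and does not cover nonplanar graphs. For graphs that are not tame, we give the exact linear conditions but no closed list of generators. We have not studied integration-by-parts relations among the finite integrals, or evaluated them.

## Appendix A: Decomposition of Scalings

We prove Lemma 2. The basis $T$ is a union of trees $T_a$ rooted at the $x_a$. For a line $g\notin T$, let $C(g)\subset T$ be the set of lines whose momenta appear in $q_g$. Call $g$ *inner* if both its ends lie in the same tree, and a *bridge* otherwise. Exchanging $e\in C(g)$ for $g$ gives another basis, so
$$
w_e\ge w_g\qquad\text{for }e\in C(g). \tag{A1}
$$

Adding a bridge between $T_a$ and $T_b$ to $T$ gives a term of $\mathcal F$ with coefficient $x_{ab}^2$. A bridge of positive weight must therefore join the two trees at the ends of a massless leg. From now on we consider only lines of positive weight. By Eq. (A1), these include all of $C(g)$ whenever they include $g$.

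**Splitting the weights.** Fix $a$. We construct $\mu_e,\pi_e\ge0$ for $e\in T_a$, with $\mu_e+\pi_e=w_e$, such that:

- (i) $\mu_e\ge w_f$ if $e\in C(f)$ and $f$ is a bridge to $T_{a+1}$;
- (ii) $\pi_e\ge w_{f'}$ if $e\in C(f')$ and $f'$ is a bridge to $T_{a-1}$;
- (iii) $\mu_e+\pi_{e'}\ge w_g$ if $g$ is inner and $e,e'\in C(g)$.

A *chain* is a sequence $f,e_1,g_1,e_2,\dots,g_{r-1},e_r$. Here $f$ is a bridge from $T_a$ to $T_{a+1}$, the $g_j$ are inner, and the $e_j$ lie in $T_a$. We require $e_1\in C(f)$ and $e_j,e_{j+1}\in C(g_j)$. The *value* of the chain is
$$w_f-\sum_{j<r}(w_{e_j}-w_{g_j}).$$
By Eq. (A1), removing the segment between two occurrences of a tree line does not lower the value. Let $\mu_e$ be the maximum of zero and the values of all chains ending at $e$. Put $\pi_e=w_e-\mu_e$.

Since $w_f\le w_{e_1}$ and $w_{g_j}\le w_{e_{j+1}}$, we have $\pi_e\ge0$. Chains with $r=1$ give (i). Extending a chain from $e'$ through $g$ to $e$ gives $\mu_e\ge\mu_{e'}-(w_{e'}-w_g)$, and this also holds when $\mu_{e'}=0$. This inequality is (iii).

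Suppose that (ii) fails. Then $\mu_e>0$ by Eq. (A1), so some chain with $e_r\in C(f')$ satisfies
$$
w_f+\sum_{j<r}w_{g_j}+w_{f'}>\sum_{j\le r}w_{e_j}. \tag{A2}
$$
Choose such a sequence $f,e_1,\dots,e_r,f'$ with $r$ minimal.

For each non-tree line $g$ in the sequence, the only $e_j$ in $C(g)$ are its neighbors in the sequence. Otherwise we could delete everything strictly between $g$ and a more distant $e_j\in C(g)$. The deleted entries form adjacent pairs, each consisting of a tree line and an inner line of no greater weight. So Eq. (A2) would survive, contradicting minimality. In particular, the entries of the sequence are distinct.

Set the momenta of all other lines of $T$ to zero. Then
$$
q_f=\pm k_a\pm q_{e_1},\qquad q_{g_j}=\pm q_{e_j}\pm q_{e_{j+1}},\qquad q_{f'}=\pm k_{a-1}\pm q_{e_r}.
$$
Form $S$ from $T$ by replacing the $e_j$ with $f$, the $g_j$ and $f'$. These equations show that $S\setminus\{f'\}$ is a basis. They also show that the unique relation among the momenta in $S$ has the constant term $\pm k_a\pm k_{a-1}$, as an identity in formally independent $x$'s.

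Such a relation comes from a cycle or from a path between two external nodes. Its constant term must therefore be $\pm(x_{a+1}-x_{a-1})$. Both $k_{a-1}$ and $k_a$ are massless, so $x_{a-1,a+1}^2>0$, and $\alpha^S$ occurs in $\mathcal F$. By Eq. (A2), its weight exceeds that of $T$. This contradicts the hypothesis, and proves (ii).

**Forming the regions.** For each $a$ and $t>0$, let $B_{a,t}$ consist of the lines of $T_a$ with $\mu_e>t$ and the lines of $T_{a+1}$ with $\pi_e>t$. Form $\Gamma_{a,t}$ by adding every inner line, and every bridge between $T_a$ and $T_{a+1}$, for which $C(g)\subset B_{a,t}$. Consider the vector
$$\sum_a\int_0^\infty dt\;1_{\Gamma_{a,t}} .$$
On a line of $T$, its entry is $\mu_e+\pi_e=w_e$. On a bridge, it is at least $w_f$, by (i) and (ii). On an inner line, it is $\min_{C(g)}\mu+\min_{C(g)}\pi$, which is at least $w_g$ by (iii).

Finally, identify $x_a$ with $x_{a+1}$ and split each $\Gamma_{a,t}$ into its blocks. A block with at most one external node is a soft block. A block with both contains a path between them, hence a bridge. In that case $k_a$ is massless and the block is a jet. Each circuit $\{g\}\cup C(g)$ lies in a single block, so $|T\cap\gamma|=L_\gamma$ for every block $\gamma$. Only finitely many subgraphs occur, and we obtain Eq. (4.1). ∎

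## Appendix B: Comparison with Power Counting

GKNT apply Libby–Sterman power counting [1, 13] to pinch surfaces on which every on-shell line is soft or collinear to a massless leg. Choose a basis $T$ of soft, collinear and hard momenta adapted to the surface. A soft momentum scales as $\lambda$, and a hard one is not scaled. A collinear momentum scales as $(1,\lambda^{1/2},\lambda)$ in its longitudinal, transverse and conjugate components. A numerator passes the test if the integrand times the measure scales as a positive power of $\lambda$ on every such surface.

**The GKNT ideal is contained in $\mathcal J$.** Each $\Sigma_\gamma$ is one of these surfaces. For a jet, assign weights $(0,\tfrac12,1)$ to the components of $u$. For a soft block, assign weight $\tfrac12$ to every component. The test requires $N$ to have weight greater than $\delta_\gamma$. Any additional on-shell lines only strengthen this requirement.

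Each $\partial_u$ and each $\Box_\beta$ lowers the weight by at most one. The derivatives in Eq. (3.1) therefore have positive weight, and vanish on $\Sigma_\gamma$.

**The ideals agree for tame graphs.** Take any pinch surface, and let $q_e^2$ scale as $\lambda^{w_e}$. Each $q_g^2$ contains the square of every basis momentum on which it depends. So Eq. (A1) holds and $T$ has maximal weight. The measure then scales as $\lambda^{D\deg_w\mathcal U/2}$.

Set $\alpha_e=\lambda^{-w_e}$. In the scaled variables, $Q$ has bounded coefficients. Its Hessian determinant is a nonzero constant times $(\lambda^{\deg_w\mathcal U}\,\mathcal U)^D$, which stays away from zero. By Cramer's rule, the stationary value $\mathcal F/\mathcal U$ is bounded. Lemma 2 therefore applies, and the degree of divergence in four dimensions satisfies
$$
\sum_ew_e-2\deg_w\mathcal U\le\sum_\gamma\theta_\gamma\delta_\gamma\le0 .
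$$

If the degree is negative, every numerator passes on this surface. If it is zero, then Eq. (4.1) is an equality and every $\delta_\gamma$ in it vanishes. By tameness, both lines $q$ and $q-k_a$ of some one-loop jet are then on shell, so $q\cdot k_a=0$.

Now $q$ is soft or collinear to a leg, and generically $k_a\cdot k_b\neq0$ for $b\ne a$. Hence $q\propto k_a$. Every $N\in\mathcal J$ thus vanishes on the surface and supplies a positive power of $\lambda$. This completes the proof of Theorem 2. ∎

With power divergences, the inclusion can be strict. Take a one-loop graph with $d=4$ and a single massless leg $k$, adjacent to a doubled line $q$ and a line $q-k$. Let $e_1,e_2,k$ be linearly independent and mutually orthogonal. Then $N=(e_1\cdot q)(e_2\cdot q)$ satisfies Eq. (3.1), but is logarithmically divergent by power counting. The divergence cancels in the azimuthal integration.
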